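# Minimal Quantum Hall Fluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify all chiral Hall fluids with conductance below 1, abelian or not, that are generated by electrons of the least spin the conductance allows. They correspond one-to-one to marked Dynkin diagrams with levels. This completes a classification left open by Fröhlich, Studer and Thiran, and determines exactly which Hall fractions such fluids can have.

## I. Electrons of Least Spin

At long distances an abelian Hall fluid is specified by a symmetric $N$ by $N$ integer matrix $K$ and an integer charge vector $t$. This description, reviewed by Zee [1], gives the Hall conductance

$$\sigma=tK^{-1}t \tag{1.1}$$

and the degeneracy $|\det K|^G$ on a surface of genus $G$. Its showpiece is the Jain series, with $t=(1,\dots,1)$ and $K=I+pC$, where $p$ is even and $C$ is the matrix of ones. But there are a great many integer matrices. Which of them are the simplest at a given $\sigma$?

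For $x,y$ in the lattice $\Gamma=\mathbb Z^N$, write $x\cdot y=xKy$ and $q(x)=tx$. An *electron* is a vector of charge $q=1$, and we assume there is one. We take the fluid to be *chiral*, meaning that $K$ is positive definite, so that all edge modes run the same way. Two fluids are the same if they differ by a change of basis in $GL(N,\mathbb Z)$.

For an electron, $x\cdot x$ is twice the scaling dimension (or spin) of its edge operator. Two facts constrain it.

(1) Charge costs dimension. By the Schwarz inequality,

$$q(x)^2\le \sigma\; x\cdot x . \tag{1.2}$$

(2) Electrons are fermions. We require $x\cdot x\equiv q(x) \pmod 2$ for all $x$.

Suppose $\sigma<1$, and define the positive odd integer $n$ by

$$n<1/\sigma\le n+2 . \tag{1.3}$$

Then every electron has $x\cdot x\ge n+2$. We call the fluid *minimal* if the electrons with $x\cdot x=n+2$ generate $\Gamma$. For $1/3\le\sigma<1$ this says that the edge is built from electrons of dimension $3/2$, like the Laughlin edge at $1/3$.

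This class was introduced, under the name "$L$-minimal", by Fröhlich, Kerler, Studer and Thiran [2,3], who proposed it as the class of the most stable chiral fluids. (In [4] "minimal" means something else.) They proved that in the half window $n+1<1/\sigma\le n+2$ the only minimal fluids are Jain's. In the other half, which contains $1/2$, $3/5$ and $2/3$, they classified the "maximally symmetric" fluids and those with $N\le4$. They state in [3] that the classification there "remains incomplete".

For non-abelian fluids, Fröhlich, Pedrini, Schweigert and Walcher [5] gave consistency conditions and examples. The pattern-of-zeros and vertex algebra programs [6] proceed by fixing the number of electron species and the size of a cluster. We will leave both free.

We solve the abelian problem for every $N$ in Sections II and III. In Sections IV and V we drop the $K$ matrix and solve the problem for arbitrary unitary edges. Section VI finds all the fractions that occur. Section VII shows that in the harder half window, one step beyond minimal, every fraction occurs.

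## II. Removing an Odd Number of Flux Quanta

The shift maps of [2,3] attach an even number of flux quanta, so that fermions stay fermions. Let us instead remove an odd number, in the spirit of Zhang, Hansson and Kivelson [7]. Remove exactly $n$:

$$K'=K-n\,tt^T,\qquad x\circ y\equiv xK'y=x\cdot y-n\,q(x)q(y). \tag{2.1}$$

By (1.2) and (1.3),

$$x\circ x\ge(1-n\sigma)\,x\cdot x>0\qquad (x\neq0). \tag{2.2}$$

So the new fluid is still chiral. The minimal electrons now have $x\circ x=2$, and they generate $\Gamma$.

By Witt's theorem [8], a positive definite integral lattice generated by vectors of norm 2 is an orthogonal sum of root lattices $A_m$, $D_m$, $E_6$, $E_7$, $E_8$. Its vectors of norm 2 are the roots. Thus $(\Gamma,\circ)$ is a root lattice. (A similar change of scalar product underlies the classification of graphs with least eigenvalue $-2$ [9].)

Root lattices also appear in [1,3,4], but for $\sigma<1$ they sit inside the neutral sector and describe a symmetry. Here the whole lattice is a root lattice, electrons included, even if the fluid has no non-abelian symmetry.

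Let $s=tK'^{-1}t$ be the conductance of the new fluid. Since $KK'^{-1}t=(1+ns)t$, we have

$$\frac1\sigma=n+\frac1s,\qquad \det K=(1+ns)\det K' . \tag{2.3}$$

## III. Marked Diagrams

It remains to find the possible charge vectors. We use three standard facts about root systems [8].

(1) The simple roots $\alpha_I$ form a basis, in which each root has integer coefficients all of one sign.

(2) The Weyl group acts transitively on the systems of simple roots.

(3) Each linear function is Weyl conjugate to exactly one function that is non-negative on the simple roots.

We may therefore choose simple roots with $t_I\equiv q(\alpha_I)\ge0$. In this basis $K'$ is a Cartan matrix $A$.

A root of charge 1 is a positive root, so it cannot involve any $\alpha_I$ with $t_I\ge2$. Nor can it lie in a component of the Dynkin diagram on which all $t_I$ vanish. But the roots of charge 1 must generate everything. Hence every $t_I$ is 0 or 1, and every component contains a 1. We mark the nodes with $t_I=1$. A Dynkin diagram, connected or not, with at least one mark in each component will be called a *marked diagram*.

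Does every marked $ADE$ diagram occur? Given one, put $K=A+n\,tt^T$. This matrix is positive definite, and $x\cdot x\equiv q(x) \pmod 2$ because $n$ is odd.

For each node $I$ choose a shortest path to a marked node, and let $v_I$ be the sum of the simple roots on that path. The path contains exactly one mark, so $q(v_I)=1$. If it has $j$ nodes, then $v_I\circ v_I=2j-2(j-1)=2$, and so $v_I\cdot v_I=n+2$.

Moreover, $v_I$ is $\alpha_I$ plus simple roots strictly closer to the marks. The change of basis is triangular with unit diagonal, so the $v_I$ are a basis of $\Gamma$. Finally, $1/\sigma>n$ by (2.3), and $1/\sigma\le n+2$ by (1.2). The fluid is minimal.

Can two diagrams give the same fluid? An equivalence preserves $q$ and $n$, and hence $\circ$. It is therefore an isomorphism of root systems. By (2), we can compose it with a Weyl element so that simple roots go to simple roots. The two charge functions are then Weyl conjugate and both non-negative on the simple roots. By (3) they are equal. We have proved:

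**Result 1.** *For each positive odd $n$, the minimal abelian fluids in the window (1.3) correspond one-to-one to the marked $ADE$ diagrams, up to isomorphism of marked diagrams. The fluid is*

$$K=A+n\,tt^T, \tag{3.1}$$

*where $A$ is the Cartan matrix, and $t_I$ is 1 on marked nodes and 0 elsewhere.*

The definition in [2,3] looks slightly stronger than ours. It asks for a basis of minimal electrons, which we have just constructed. It also asks that every nonzero orthogonal summand of $\Gamma$ contain an electron.

This too is automatic. Split a minimal electron as $v_1+v_2$ between two orthogonal summands, with $q(v_1)$ odd. If $|q(v_1)|\ge3$, then (1.2) gives $v_1\cdot v_1>9n>n+2$, which is impossible. So $q(v_1)=\pm1$, whence $v_1\cdot v_1\ge n+2$ and $v_2=0$. Each generator thus lies in a single summand.

The physics can be read off the diagram. The degeneracy in genus $G$ is $[(1+ns)\det A]^G$. The neutral roots are those supported on unmarked nodes, so erasing the marked nodes leaves the Dynkin diagram of the edge symmetry. The maximally symmetric fluids of [3], whose neutral roots generate the whole neutral lattice, are exactly the diagrams with a single mark.

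For example, mark an end node of $A_m$. In the basis $v_I$ we have $K'=I+C$, and so $K=I+(n+1)C$. This is the Jain fluid, and erasing the marked node leaves its $SU(m)$.

We can also count. Up to symmetry, the number of nonempty markings is $(2^m+2^{\lceil m/2\rceil})/2-1$ for $A_m$, and $3\cdot2^{m-2}-1$ for $D_m$ with $m\ge5$. It is $7,39,127,255$ for $D_4,E_6,E_7,E_8$. So the numbers $c_m$ of connected marked diagrams with $m$ nodes begin $1,2,5,16,42,121$. In each window, the number of minimal fluids with $N$ modes is the coefficient of $z^N$ in

$$\prod_m(1-z^m)^{-c_m}=1+z+3z^2+8z^3+27z^4+79z^5+251z^6+\cdots \tag{3.2}$$

## IV. Flux Attachment Without a $K$ Matrix

Let us list what we assume about a general chiral edge.

(1) Its local fields form a vertex operator superalgebra $V$. The eigenspaces of $L_0$ are finite dimensional, and the vacuum is the only state of dimension zero. There is a positive scalar product with $L_r^\dagger=L_{-r}$.

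(2) There is a primary current $J$ with $J_r^\dagger=J_{-r}$ and $[J_r,J_{r'}]=\sigma r\,\delta_{r+r',0}$, where $0<\sigma<1$. The charge $Q=J_0$ has integer eigenvalues.

(3) States of odd charge are fermions, with dimension in $\mathbb Z+\frac12$. States of even charge are bosons, with integer dimension.

We do not assume that the theory is rational, or even that $\sigma$ is a rational number.

We first split off the charge mode in the usual way [10]. Let $\Omega_q$ be the space of states of charge $q$ annihilated by all $J_r$ with $r>0$. Let $F^\sigma_q$ be the Fock space of $J$ with charge $q$. Then

$$V=\bigoplus_qF_q^\sigma\otimes\Omega_q,\qquad L_r=L_r^J+L_r^\Omega . \tag{4.1}$$

Unitarity gives $L_0^\Omega\ge0$. A state of charge $q$ therefore has dimension

$$\Delta\ge q^2/2\sigma . \tag{4.2}$$

With $n$ as in (1.3), states of charge $\pm1$ have $\Delta\ge(n+2)/2$. Those attaining this bound are the *minimal electrons and holes*. Being lowest in their charge sectors, they are annihilated by $J_r$ and $L_r$ for $r>0$. Our last assumption defines a minimal fluid.

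(4) The minimal electrons and holes generate $V$. As in any unitary theory, they are adjoints of one another: $\psi(z)^\dagger=z^{-2\Delta}\bar\psi(1/z)$, with $z$ treated as a real formal variable.

We now need the analog of (2.1). On $\bigoplus_q F_q^\sigma$ introduce the vertex operator

$$U^\sigma_q(z)=S^q\,z^{qQ/\sigma}\exp\Big(\frac q\sigma\sum_{r>0}\frac{J_{-r}z^r}{r}\Big)\exp\Big(-\frac q\sigma\sum_{r>0}\frac{J_rz^{-r}}{r}\Big), \tag{4.3}$$

where $S$ raises the charge by one. It is primary under $L^J$ with dimension $q^2/2\sigma$, and it satisfies

$$[J_r,U^\sigma_q(z)]=qz^rU^\sigma_q(z),\qquad U^\sigma_q(z)^\dagger=z^{-q^2/\sigma}U^\sigma_{-q}(1/z), \tag{4.4}$$

$$U^\sigma_{q_1}(z)U^\sigma_{q_2}(w)=z^\kappa(1-w/z)^\kappa:\!U^\sigma_{q_1}(z)U^\sigma_{q_2}(w)\!:\,,\qquad \kappa=q_1q_2/\sigma . \tag{4.5}$$

The field $\psi$ of any state in $\Omega_q$ has the same commutator with $J_r$ as $U^\sigma_q$. After stripping off the two exponentials, what remains commutes with all $J_r$, $r\ne0$. Hence

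$$\psi(z)=U_q^\sigma(z)\otimes\chi(z), \tag{4.6}$$

where $\chi$ acts on $\Omega=\bigoplus_q\Omega_q$ only.

Take an integer $j$ such that $1/\sigma'\equiv1/\sigma+j$ is positive. Keep $\Omega$ and the fields $\chi$, and change only the charge mode:

$$V'=\bigoplus_qF_q^{\sigma'}\otimes\Omega_q,\qquad \psi'(z)=U_q^{\sigma'}(z)\otimes\chi(z). \tag{4.7}$$

The powers of $z$ change by integers, so $\psi'$ is again a field with integer powers. There are three things to check.

*Dimensions and adjoints.* Subtracting the commutator of $L_r^J$ with $U_q^\sigma$ from that of $L_r$ with $\psi$ gives the commutator of $L_r^\Omega$ with $\chi$. It follows that $\psi'$ is translation covariant, is primary if $\psi$ is, and has dimension

$$\Delta'=\Delta+jq^2/2 . \tag{4.8}$$

The scalar product on $V'$ is positive because $\sigma'>0$. By (4.4), adjoint pairs of primary fields remain adjoint pairs.

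*Locality.* By (4.5), two fields $\psi_1,\psi_2$ are mutually local with exchange sign $\epsilon$ exactly when, for large $M$,

$$(z-w)^Mz^\kappa(1-w/z)^\kappa\chi_1(z)\chi_2(w)=\epsilon\,(z-w)^Mw^\kappa(1-z/w)^\kappa\chi_2(w)\chi_1(z). \tag{4.9}$$

Passing to $\sigma'$ adds the integer $jq_1q_2$ to $\kappa$. This multiplies the left side by $(z-w)^{jq_1q_2}$ and the right side by $(w-z)^{jq_1q_2}$. Negative powers are absorbed by increasing $M$. So $\psi_1',\psi_2'$ are local, with sign $(-1)^{jq_1q_2}\epsilon$.

The fields $\psi'$ and $J'$ are thus mutually local and translation covariant, and they create $V'$ from the vacuum. By the existence theorem for vertex algebras [11], such a collection makes $V'$ a vertex superalgebra. Its central charge equals that of $V$.

*Generators.* The subspace created from the vacuum by $J$ and a set of fields $\psi$ is $\bigoplus_q F^\sigma_q\otimes\Omega^\circ_q$, where $\Omega^\circ$ is created by the modes of the corresponding $\chi$. Since $\Omega^\circ$ does not depend on $\sigma$, these fields together with $J$ generate $V$ if and only if their images together with $J'$ generate $V'$.

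The operation with $-j$ undoes the operation with $j$.

## V. Non-Abelian Fluids

Apply this to a minimal fluid with $j=-n$, and write $s$ for $\sigma'$. By (4.8) and (4.9), the minimal electrons and holes become bosonic fields of dimension 1.

By (4.2) applied to $V'$, no dimension is negative, only the vacuum has dimension zero, and the space of dimension 1 is finite dimensional. Fields of dimension 1 therefore obey

$$[X_r,Y_{r'}]=[X,Y]_{r+r'}+r\,\langle X,Y\rangle\,\delta_{r+r',0}, \tag{5.1}$$

with a Lie bracket and an invariant symmetric form.

Let $\mathfrak g$ be the Lie algebra generated by $J'$ and the former electrons and holes. It is closed under adjoints, and $\langle\bar X,X\rangle=\|X\|^2$. Its antihermitian part thus carries a definite invariant form. So $\mathfrak g$ is a sum of simple algebras $\mathfrak g_a$ and a center.

The center is zero. A central element is neutral, so it has the form $bJ'+y$ with $y\in\Omega_0$. By (5.1) and charge conservation, its modes commute with the former electrons and holes. In terms of (4.6) this says

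$$[y_r,\chi(z)]=-b\,q\,z^r\chi(z). \tag{5.2}$$

The conductance does not appear here. So the current $u=bJ+y$ in $V$ commutes with the minimal electrons and holes, and by assumption (4) with every field of $V$. In particular it commutes with $L_0$. Since $[L_0,u_{-1}]=u_{-1}$, this forces $u=0$.

Thus $V'$ is a unitary representation of the affine algebra of a semisimple $\mathfrak g$, generated by its vacuum. Such a representation is the irreducible vacuum module, and each level $k_a$ is a positive integer [12]. The stress tensor is Sugawara's, since the difference of the two commutes with all currents, hence with $L_0$, and so vanishes.

The hermitian element $J'$ lies in a Cartan subalgebra. Choose simple roots with $t_I\equiv\alpha_I(J')\ge0$. These numbers are charges, and so are integers. Since $\mathfrak g$ is generated by $J'$ and the root vectors of charge $\pm1$, the argument of Section III applies unchanged. Every $t_I$ is 0 or 1, and every component contains a 1. We obtain a marked diagram, now of any type, with a level on each component.

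An isomorphism of fluids, preserving $J$ and the stress tensor, induces an isomorphism of $\mathfrak g$ preserving $J'$ and the form in (5.1). By conjugacy of Cartan subalgebras and facts (2) and (3) of Section III, the marked diagram and its levels are invariants of the fluid. They also determine it, because flux attachment is invertible.

For the converse, start with any marked diagram and any positive integer levels. Let $V'$ be the unitary vacuum module, and define $J'$ by $\alpha_I(J')=t_I$.

The subalgebra of $\mathfrak g$ generated by the elements of charge $\pm1$ is normalized by all neutral elements, and it contains the root vectors of $\pm\alpha_I$ for marked $I$. It is therefore an ideal meeting every simple factor, and so is all of $\mathfrak g$.

Now attach $n$ flux quanta. By Section IV we get an edge $V$ satisfying (1)–(3), with $1/\sigma=n+1/s$. It is generated by $J$ together with electrons and holes of dimension $(n+2)/2$. By (4.2) it lies in the window (1.3).

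We must still show that the electrons and holes generate $J$. For a root $\alpha$ of charge 1, the root vectors satisfy

$$E^\alpha(z)E^{-\alpha}(0)|0\rangle=z^{-2}\big(c_\alpha|0\rangle+zH^\alpha+\cdots\big), \tag{5.3}$$

where $H^\alpha=[E^\alpha,E^{-\alpha}]$. Expanding (4.3) to first order gives $H^\alpha=c_\alpha J'/s+y^\alpha$ with $y^\alpha\in\Omega_0$. After flux attachment, the corresponding coefficient is $c_\alpha J/\sigma+y^\alpha$.

The electrons and holes therefore generate the image of each $H^\alpha$ under the linear map that fixes $\Omega_0$ and sends $J'/s$ to $J/\sigma$. The path sums $v_I$ of Section III are roots in a diagram of any type [8]. So these $H^\alpha$ span the Cartan subalgebra, which contains $J'$. Hence $J$ is generated, and we are done.

**Result 2.** *For each positive odd $n$, the minimal fluids in the window (1.3), abelian or not, correspond one-to-one to marked Dynkin diagrams of arbitrary finite type with a positive integer $k_a$ on each component, up to isomorphism. The conductance and central charge are*

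$$\frac1\sigma=n+\frac1s,\qquad s=\sum_ak_a\,t_aB_a^{-1}t_a,\qquad c=\sum_a\frac{k_a\dim\mathfrak g_a}{k_a+h_a^\vee}. \tag{5.4}$$

*Here $t_a$ lists the marks of component $a$, $B_a$ is the matrix of scalar products of its simple roots with long roots of norm 2, and $h_a^\vee$ is the dual Coxeter number.*

In particular, $\sigma$ comes out rational.

An $ADE$ diagram at level 1 gives the theory of its root lattice [12], and we recover Section III. A single node at level $k$ gives $\sigma=k/(nk+2)$, the Read–Rezayi series [13], with the Moore–Read fluid at $k=2$. For $n=1$ this case is the known relation between $SU(2)_k$ and the $N=2$ discrete series [14]. The diagram $A_2$ with one mark gives the spin-singlet fluids of Ardonne and Schoutens [15]. These examples are old. The content of Result 2 is that the list of marked diagrams is complete.

## VI. Which Fractions?

The diagram $A_{a+b-1}$ with its $a$-th node marked has, at level 1,

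$$s=[a,b]\equiv\frac{ab}{a+b}. \tag{6.1}$$

Every finite sum of such numbers therefore occurs. We claim that nothing else does. Since (5.4) is additive, it suffices to treat a connected diagram at level 1.

For $A_{m-1}$, write the charge of the root $e_i-e_j$ as $x_i-x_j$ with integers $x_i$. Shift all the $x_i$ by a common integer so that $a=\sum x_i$ satisfies $0\le a<m$. Then

$$s=\sum x_i^2-\frac{a^2}{m}=\sum x_i(x_i-1)+\frac{a(m-a)}{m}. \tag{6.2}$$

The first term is a non-negative integer, and hence a multiple of $[1,1]=1/2$. The second is $[a,m-a]$ or zero.

For the other types, $s$ is the norm of a vector in the coweight lattice. These norms [8] are multiples of $2/3=[1,2]$ for $E_6$, and multiples of $1/4$ for $B,C,D,E_7,E_8,F_4,G_2$. Also $s\ge1/2$, by (1.3). Every multiple of $1/4$ from $1/2$ on is a sum of copies of $1/2$ and $3/4=[1,3]$. This proves the claim.

**Result 3.** *A minimal fluid with conductance $\sigma$ exists if and only if*

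$$\sigma=\cfrac{1}{n+\cfrac{1}{\displaystyle\sum_i\cfrac{1}{1/a_i+1/b_i}}} \tag{6.3}$$

*for a positive odd $n$ and finitely many positive integers $a_i,b_i$. Non-abelian fluids add no new fractions.*

This test can be completed in finitely many steps. Take $a_i\le b_i$. Then $[a_i,b_i]\ge a_i/2$, so $\sum a_i\le2s$, and there are finitely many choices for the $a_i$. For each choice we must solve

$$\sum_i \frac{a_i^2}{a_i+b_i}=\sum_i a_i-s .$$

The largest term on the left is at least the average. This bounds one of the $b_i$, and we continue by induction.

The fractions also accumulate only from below. In any bounded sequence of sums we may pass to a subsequence with the $a_i$ fixed and each $b_i$ non-decreasing. Along it $s$ does not decrease. Hence every number between 0 and 1 has an interval immediately above it containing no minimal fluid.

Let us work out the beginning of the list. Consider a connected diagram at level 1 with $s<2$. The highest root $\theta$ has norm 2, so $q(\theta)^2\le2s<4$. There is therefore exactly one mark, on a node whose coefficient in $\theta$ is 1. From the tables [8], the possibilities are among the following.

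| Diagram and marked node | $s$ |
|---|---|
| $A_{a+b-1}$, node $a$ | $ab/(a+b)$ |
| $B_m$ $(m\ge2)$ or $D_m$ $(m\ge4)$, vector node | $1$ |
| $C_m$ $(m\ge3)$, long node | $m/2$ |
| $D_m$ $(m\ge5)$, spinor node | $m/4$ |
| $E_6$, minuscule node | $4/3$ |
| $E_7$, minuscule node | $3/2$ |

Each component contributes at least $k_a/2$. The only entries below 1 are the Jain values $[1,m]=m/(m+1)$. So $s<1$ forces a single Jain diagram at level 1. The uniqueness theorem of [2,3] thus holds among all unitary edges: *in the half window $n+1<1/\sigma\le n+2$, every minimal fluid is a Jain fluid.*

For $1\le s<3/2$ there are three possibilities: a single entry of the table at level 1, two Jain diagrams at level 1, or one Jain diagram at level 2. In the last two cases $s=2-1/a-1/b$ with integers $a,b\ge2$.

Taking $n=1$ and $s\le4/3$, we obtain all minimal fluids with $1/2\le\sigma\le4/7$. Below, $A_m$ has an end node marked, $A_m^{(2)}$ has its second node marked, and the level is 1 unless stated.

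| $\sigma$ | $s$ | Fluids | $c$ |
|---|---|---|---|
| $1/2$ | $1$ | $A_1$ at level 2; $A_1+A_1$; $A_3^{(2)}$; $B_m$, $D_m$ (vector) | $3/2,\,2,\,5/2,\,3,\dots$, each once |
| $7/13$ | $7/6$ | $A_1+A_2$ | $3$ |
| $6/11$ | $6/5$ | $A_4^{(2)}$ | $4$ |
| $5/9$ | $5/4$ | $A_1+A_3$; $D_5$ (spinor) | $4;\ 5$ |
| $13/23$ | $13/10$ | $A_1+A_4$ | $5$ |
| $4/7$ | $4/3$ | $A_2$ at level 2; $A_2+A_2$; $A_5^{(2)}$; $A_1+A_5$; $E_6$ | $16/5;\ 4;\ 5;\ 6;\ 6$ |

There is no minimal fluid strictly between $1/2$ and $7/13$. This excludes $8/15$, $9/17$ and all later members of the series $m/(2m-1)$, for any number of modes and any statistics.

## VII. One Step Beyond Minimal

What if the generating electrons are allowed the next value, $x\cdot x=n+4$? One might expect a somewhat longer list of fractions. In the half window $n<1/\sigma\le n+1$ we get all of them.

In this section $t=(1,\dots,1)$. For an invertible symmetric matrix $G$, write $\Sigma(G)=tG^{-1}t$. This quantity adds under direct sums.

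We first construct integer matrices with diagonal entries 3, exactly one negative eigenvalue, and $\Sigma$ a large negative integer. The construction uses an almost regular graph, and is close in spirit to one used by Rödl and Sidorenko for multigraph densities [16].

Take a root $o$ with three children, each heading a complete binary tree of $2^d-1$ vertices, where $d\ge2$. Join each pair of sibling leaves by a double edge. The result is a connected graph with $P=3\cdot2^d-2$ vertices, all of degree 3. Let $\Lambda$ be its Laplacian, and put

$$G_d=\begin{pmatrix}\Lambda&-e_o\\-e_o^T&3\end{pmatrix}. \tag{7.1}$$

Since $\Lambda\ge0$, the matrix $G_d$ has at most one negative eigenvalue. Let $\Lambda_o$ be the positive definite matrix obtained from $\Lambda$ by deleting row and column $o$. Then $\det G_d=-\det\Lambda_o<0$, so there is exactly one.

To find $\Sigma(G_d)$ we solve

$$\Lambda x-y\,e_o=t,\qquad -x_o+3y=1. \tag{7.2}$$

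Summing the first equation over the vertices gives $y=-P$, and hence $x_o=-3P-1$.

Let $\mu(v)$ be the number of vertices in the subtree headed by $v$. The first equation is solved by making $x_v$ exceed its parent's value by $\mu(v)$. Indeed, $\mu(v)$ is one more than the sum over its children, and sibling leaves get equal values, so the double edges contribute nothing. The increment $\mu(v)$ enters $\mu(v)$ of the coordinates. Therefore

$$\Sigma(G_d)=-3P^2-2P+\sum_{v\ne o}\mu(v)^2 . \tag{7.3}$$

The last sum is $3\sum_{i=1}^d2^{d-i}(2^i-1)^2<6\cdot4^d<P^2$. So $\Sigma(G_d)=-M_d$, where $M_d$ is an integer larger than $2P^2$.

Now take any positive rational $\varepsilon$, and write $1/\varepsilon=a/b$ with positive integers $a$ and $b\ge2$. Choose $d$ with $M_d\ge a$. Let $G$ be the direct sum of the following blocks:

- one copy of $G_d$;
- $a$ copies of $2I+C$ of size $2b-2$, each with $\Sigma=1-1/b$;
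- $3(M_d-a)$ copies of the 1 by 1 matrix $(3)$.

Then $G$ has diagonal entries 3 and exactly one negative eigenvalue, and

$$\Sigma(G)=-M_d+a-\frac ab+(M_d-a)=-\frac1\varepsilon . \tag{7.4}$$

The vector $w=G^{-1}t$ has $wGw=-1/\varepsilon<0$. So $G$ is positive definite on its $G$-orthogonal complement, which is the space of neutral vectors. Write any real vector as $x=-\varepsilon\,q(x)\,w+\xi$ with $\xi$ neutral. For $K=G+(\ell-3)C$ we find

$$xKx=(\ell-3-\varepsilon)\,q(x)^2+\xi G\xi . \tag{7.5}$$

If $\varepsilon<\ell-3$, then $K$ is positive definite. Its inverse conductance is the minimum of $xKx$ on the hyperplane $q=1$, namely $\ell-3-\varepsilon$. The endpoint $\varepsilon=0$ is supplied by the 4 by 4 matrix $K=4I+(\ell-4)C$.

**Result 4.** *Let $\ell\ge5$ be odd. Every rational $\sigma\ge1/(\ell-3)$ is the conductance of a chiral abelian fluid with a basis of electrons all having $x\cdot x=\ell$.*

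Let $\ell(\sigma)$ be the least $\ell$ for which some chiral fluid of conductance $\sigma$ is generated by electrons of dimension at most $\ell/2$. Results 3 and 4 determine it for every rational $\sigma$ with $n<1/\sigma\le n+1$:

$$\ell(\sigma)=\begin{cases}n+2&\text{if }\sigma\text{ has the form (6.3)},\\ n+4&\text{otherwise.}\end{cases} \tag{7.6}$$

The fluids built here generally have many modes, and we do not propose them as models of real samples. It was shown in [2,3] that bounding both $N$ and the electron dimension leaves finitely many fluids. Result 4 shows that the bound on $N$ is essential for excluding fractions: dimension $5/2$ alone allows every rational $\sigma\ge1/2$.

## VIII. Concluding Remarks and an Open Question

A minimal Hall fluid is a current algebra with an odd number of flux quanta attached, and its electrons are the currents of charge one. The $SU(m)$ found in the Jain edge in [1] is the neutral part of an $SU(m+1)$, which becomes visible once the flux is removed. The oddness of $n$ entered only through the statistics, so the same arguments with $n$ even classify minimal fluids of bosons.

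These are statements about long distance theories. Which diagram a given sample chooses, if any, is a question of energetics that we have not addressed. Edges with modes running in both directions also lie outside the classification.

One arithmetic question remains. In the half window $n+1<1/\sigma\le n+2$, we know that $\ell(\sigma)=n+2$ exactly at the Jain fractions. By Result 4 it is $n+4$ or $n+6$ at every other fraction. Which fractions take which value? Removing flux now leaves lattices generated by vectors of norm at most 3, and Witt's theorem no longer applies.
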